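\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
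\DeclareMathOperator{\vol}{vol}

\title{Walks on sieved integers in number fields and symmetries of their shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $\B$-free integers of a number field of degree at least four contain arbitrarily long walks with bounded steps: this happens exactly when the Erd\H{o}s sum $\sum_{\fb\in\B}1/\Nm(\fb)$ converges.

We show in every degree that divergence of this sum forces moats. This extends the periodic form of the Gaussian moat theorem to all number fields and all divergent sets of primes.

As an application, we show that the same sum governs the symmetry groups of admissible shift spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ and let $\B$ be a set of pairwise coprime non-zero proper ideals of $\OK$. Write $V_\B$ for the set of \emph{$\B$-free integers}, those lying in no $\fb\in\B$. A subset of $\OK$ is \emph{admissible} if it misses a residue class modulo each $\fb\in\B$. We identify $\OK$ with $\Z^n$ and use the supremum norm $\|\cdot\|$. A \emph{$D$-walk} is a sequence of distinct points of $\OK$ in which consecutive points have distance at most $D$.

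\subsection{Walks}
The Erd\H{o}s condition $\sum_\fb1/\Nm(\fb)<\infty$ decides whether $V_\B$ has positive density. Our main result is that it also decides whether one can walk on $V_\B$:

\begin{theorem}\label{intro_main}
Assume $n\geq4$. Then, the following are equivalent:
\begin{enumerate}
\item The sum $\sum_{\fb\in\B}1/\Nm(\fb)$ converges.
\item For some $D$, the set $V_\B$ contains arbitrarily long $D$-walks.
\item For some $D$, there is an infinite admissible $D$-walk.
\end{enumerate}
\end{theorem}

No rate of convergence or divergence is assumed. The implication (b) $\Rightarrow$ (c) is a compactness argument, and (a) and (c) together give (b) by a local-global principle. (See Section~\ref{sec_application}.) The two substantial implications are (a) $\Rightarrow$ (c) and (c) $\Rightarrow$ (a). The second holds in every degree:

\begin{theorem}[see Theorem~\ref{thm_div} and Lemma~\ref{compactness}]\label{intro_moat}
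Let $K$ be any number field and assume $\sum_{\fb\in\B}1/\Nm(\fb)=\infty$. For every $D$, there is a finite subset $\B'\subseteq\B$ such that the $D$-walks in $V_{\B'}$ have bounded length.
\end{theorem}

\begin{remark}
The implication (a) $\Rightarrow$ (c) fails for $K=\Q$ and infinite $\B$, by the Chinese remainder theorem. We do not prove it for $n=2,3$. (See Section~\ref{sec_open}.)
\end{remark}

\subsection{Shift spaces}
Gundlach and Kl\"uners \cite{GK} attach a shift space to a sieve $R=(R_\fp)_\fp$. It consists of the subsets of $\OK$ that avoid a translate of each $R_\fp$, and $\OK$ acts by translation. Its \emph{symmetry group} $\Sym(R)$ is the group of homeomorphisms commuting with this action. For the $k$-free sieve, all symmetries are translations. In \cite[Section~5.6]{GK}, they exhibit an extra symmetry for a sieve excluding two classes per prime, and leave the general case open. We prove:

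\begin{theorem}[see Theorem~\ref{thm_sym}]\label{intro_sym}
For every prime $\fp$, let $R_\fp\neq\OK$ be a union of at least one and boundedly many residue classes modulo $\fp^{k(\fp)}$. Then, $\Sym(R)=\OK\times\Sym_0(R)$ for a group $\Sym_0(R)$ with the following properties:
\begin{enumerate}
\item It is non-trivial if and only if there are a finite admissible set $P$ and a point $x\notin P$ with $x-R_\fp\subseteq P-R_\fp$ for all $\fp$.
\item It is locally finite if $\sum_\fp\Nm(\fp)^{-k(\fp)}$ diverges or if $K=\Q$.
\item If this sum converges and $n\geq4$, it is either trivial or contains the automorphism group of the full shift $\{0,1\}^\Z$.
\end{enumerate}
\end{theorem}

\subsection{Known results}
The Gaussian moat problem asks for an infinite $D$-walk on the Gaussian primes. Gethner and Stark \cite{GS} studied periodic obstructions for small $D$. OpenAI \cite{OAI} recently constructed such an obstruction for every $D$, and Zhang \cite{Zhang} extended the result to quadratic orders. These results concern degree two, and the sieve may use all primes.

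Our proof of Theorem~\ref{intro_moat} follows the overall strategy of \cite{OAI}: one samples pairs of points on the walk to raise the entropy of their residues, and then charges the avoidance of residue classes to the entropy of the walk. The bookkeeping is a form of Tao's entropy decrement argument \cite{Tao}. To treat all degrees and all divergent sets, we replace planar geometry by a statement on sums of curves (Lemma~\ref{geometry}) and an induction on tuples (Lemma~\ref{mixing}).

In the other direction, Vardi \cite{Vardi} showed that the visible points of $\Z^2$ percolate with unit steps. This is the case $\B=\{p\OK\}_p$. See \cite{Mar,LLM} for the random version. Those proofs use long lines of visible points, and a line meets every residue class modulo almost every prime of degree one. We are not aware of an earlier percolation result for general Erd\H{o}s sets.

Symmetry groups of $\B$-free shifts in number fields were computed in \cite{BBHLN}. Over $\Z$, Dymek, Haque and Kasjan \cite{DHK} showed that the automorphism group of a $\B$-admissible shift is trivial or contains that of the full shift. Like them, we use the conveyor belts of Kim and Roush \cite{KR}.

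\subsection{Structure of the paper}
In Section~\ref{sec_sieves}, we define bounded sieves and fix notation. In Section~\ref{sec_conv}, we treat convergent sieves. In Section~\ref{sec_div}, which is independent of Section~\ref{sec_conv}, we treat divergent sieves. In Section~\ref{sec_dyn}, we prove Theorem~\ref{intro_sym} and list open questions.

\section{Sieves}\label{sec_sieves}

For the application to shift spaces, we allow several excluded classes.

\begin{definition}
A \emph{bounded sieve} is a family $R=(R_\fb)_{\fb\in\B}$ with $\B$ as above, where each $R_\fb\neq\OK$ is a union of at least one and at most $\nu$ classes modulo $\fb$, for some fixed $\nu$. A set is \emph{admissible} if it avoids a translate of each $R_\fb$. The sieve is \emph{convergent} or \emph{divergent} according to the behavior of $\sum_\fb1/\Nm(\fb)$. It \emph{percolates} if there is an infinite admissible $D$-walk for some $D$.
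\end{definition}

\begin{lemma}\label{compactness}
If every finite subfamily of $R$ has arbitrarily long admissible $D$-walks, then $R$ has an infinite admissible $D$-walk.
\end{lemma}
\begin{proof}
There are finitely many $D$-walks of a given length starting at $0$, so one of them is admissible for all finite subfamilies. Now apply K\H{o}nig's lemma. The limit is admissible because each $R_\fb$ has finitely many translates.
\end{proof}

Implied constants may depend on $K$. There are $O(N)$ ideals of norm at most $N$. As $|\Nm(v)|\ll\|v\|^n$, there is a constant $c_1>0$ such that for all fractional ideals $\fa$,
\begin{equation}\label{mindist}
\|v\|\geq c_1\Nm(\fa)^{1/n}\qquad\text{for }0\neq v\in\fa.
\end{equation}

We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms. If $w^{(1)},\dots,w^{(M)}$ are independent copies of $w$ conditionally on $Y$, then subadditivity of entropy gives
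\begin{equation}\label{copies}
I(w^{(1)},\dots,w^{(M)};Y)\leq M\cdot I(w;Y).
\end{equation}
If $Y$ takes at most $N$ values and $\mathcal C$ is a set determined by a random variable $W$, then Fano's inequality gives
\begin{equation}\label{fano}
H(Y\mid W)\leq\log2+\PP(Y\notin\mathcal C)\log N+\E\log\max(1,|\mathcal C|).
\end{equation}

\section{Convergent sieves}\label{sec_conv}

\subsection{Statement}

\begin{theorem}\label{thm_conv}
If $n\geq4$, then every convergent bounded sieve percolates.
\end{theorem}

An obstruction to walking contains a set of dimension almost $n-1$ that can be described with a bounded number of bits per point. We show that whenever the sieve covers many points of such a set, its shape carries information about its position modulo $\B$. The total amount of information is bounded, so few points are covered.

\subsection{Application to $\B$-free integers}\label{sec_application}

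\begin{proof}[Proof of Theorem~\ref{intro_main}]
Take $R_\fb=\fb$. Theorems~\ref{thm_conv} and~\ref{thm_div} show (a) $\Leftrightarrow$ (c), and Lemma~\ref{compactness} shows (b) $\Rightarrow$ (c). It remains to check that, under (a), every finite admissible set $F$ has a translate in $V_\B$.

Let $\fm$ be the product of a finite set $\B_0\subseteq\B$. Choose a class modulo $\fm$ whose elements $x$ satisfy $x+F\subseteq V_{\B_0}$. Let $\fb\in\B\setminus\B_0$ and $f\in F$. By \eqref{mindist}, the number of such $x$ with $\|x\|\leq X$ and $0\neq x+f\in\fb$ is $O(X^n/\Nm(\fm\fb)+1)$. It vanishes unless $\Nm(\fb)\ll X^n$, which by (a) holds for only $o(X^n)$ ideals $\fb$. If $\B_0$ is large enough and $X\to\infty$, these bounds sum to less than half the number of $x$.
\end{proof}

\subsection{Clusters}
Put $\eta=1/1000$ and $r_i=2^{e_i}$, where $e_0=2$ and $e_{i+1}=\lceil(1+\eta)e_i\rceil$. Let $k_i=\lceil c_02^{-i}(r_{i+1}/r_i)^{n-1}\rceil$ for a small constant $c_0>0$.

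\begin{definition}
A \emph{$0$-cluster} is a single point. An \emph{$(i+1)$-cluster} is a disjoint union of $k_i$ many $i$-clusters that lies in a cube of side $r_{i+1}$. We regard the decomposition as fixed.
\end{definition}

Since $\log r_i$ grows exponentially, an $i$-cluster has $L_i=k_0\cdots k_{i-1}\geq r_i^{n-1-o(1)}$ points.

\begin{lemma}\label{clusters}
Let $S\subseteq\Z^n$. If the nearest-neighbor components of $\Z^n\setminus S$ have bounded size, then $S$ contains an $i$-cluster for every $i$.
\end{lemma}
\begin{proof}
Take a cube of side $r_{i_1}$ with $i_1$ large. Color each component and each point of $S$ red or blue, so that each color fills at least a third of the cube. Every edge with two colors then has an endpoint in $S$. Call a cube of side $r_i$ \emph{balanced} if each color has proportion at least $\alpha_i=\frac14-2^{-i-3}$ in it. A balanced cube contains a point of $S$. It therefore suffices to find $k_i$ disjoint balanced cubes of side $r_i$ in each balanced cube of side $r_{i+1}$.

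Cut the larger cube into $\rho^n$ tiles of side $r_i$, and put $g=\alpha_{i+1}-\alpha_i=2^{-i-4}$. Let $\mathcal U$ be the set of tiles with red proportion at least $\alpha_i$. It has at least $g\rho^n$ elements, and the same holds for blue. If fewer than $g\rho^n/2$ tiles lie outside $\mathcal U$, then at least $g\rho^n/2$ tiles are balanced.

Otherwise, the isoperimetric inequality for the grid gives $\gg g\rho^{n-1}$ disjoint pairs of adjacent tiles with exactly one member in $\mathcal U$. Slide a cube from one member to the other. Its red proportion changes by at most $1/r_i\leq\frac14$ per step, so it is balanced at some time.
\end{proof}

\subsection{Information lemma}\label{sec_info}
In this subsection and in Lemma~\ref{covering}, $\B$ is finite and we fix one class $\delta_\fb$ modulo each $\fb\in\B$. A point is \emph{covered by $\fb$} if it lies in this class. Put $N_i=r_i^{n/2}$ and
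\[
\B_i=\{\fb\in\B:N_{i-1}<\Nm(\fb)\leq N_i\}.
\]
Fix $d$ with $(1+\eta)^d\geq20$. Let $\fm_i$ be the product of the ideals in $\B_i,\B_{i-d},\B_{i-2d},\dots$.

Take an $i_1$-cluster with $i_1$ sufficiently large in terms of $\B$, and let $x$ be a uniformly random point of it. Let $C_i$ be the $i$-cluster containing $x$ and let $z_i$ be its lexicographically smallest point. We call $w_i=C_{i-d}-z_i$ the \emph{word} at level $i$.

\begin{lemma}\label{information}
Let $n\geq4$ and $\kappa\geq(2e)^4$, and let $i$ be large in terms of $K$ and $\kappa$. There is a function $Z_i$ of $C_i$ with $H(Z_i)\ll N_i\log N_i$ such that
\[
\PP(x\textnormal{ is covered by some }\fb\in\B_i)\leq\kappa\sum_{\fb\in\B_i}\frac1{\Nm(\fb)}+\frac{160\,\iota_i}{L_{i-d}\log\kappa}+N_i^{-\eta/2},
\]
where $\iota_i=I\big(w_i;(Z_i,z_i\bmod\fm_i)\mid z_i\bmod\fm_{i-d}\big)$.
\end{lemma}
\begin{proof}
Write $N=N_i$, $L=L_{i-d}$, $z=z_i$ and $w=w_i$. Each $\fb\in\B_i$ has $\Nm(\fb)\geq N^{1-\eta}$. Let $\pi_\fb(c)$ be the proportion of $C_i$ lying in the class $c$ modulo $\fb$. By \eqref{mindist}, an $(i-d)$-cluster has at most one point in each class. Hence,
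\begin{equation}\label{hit}
\PP(C_{i-d}\text{ meets }c\mid C_i)=L\pi_\fb(c)\leq1.
\end{equation}

\emph{Step 1: the large sieve.} By \cite{Hux}, if $\mu$ is supported in a cube of side $r$ and the points $\theta\in(\R/\Z)^n$ are $\xi$-separated, then $\sum_\theta|\widehat\mu(\theta)|^2\ll(r+\xi^{-1})^n\sum_y|\mu(y)|^2$. The non-trivial characters of the groups $\OK/\fb$ with $\fb\in\B_i$ are distinct. The quotient of two of them is a character modulo an ideal $\fa$ of norm at most $N^2$. Applying \eqref{mindist} to the trace dual of $\fa$ shows that they are separated by $\gg N^{-2/n}=1/r_i$. Taking $\mu$ uniform on $C_i$, we get
\begin{equation}\label{largesieve}
\sum_{\fb\in\B_i}\Nm(\fb)\sum_{c}\Big(\pi_\fb(c)-\frac1{\Nm(\fb)}\Big)^2\leq O\Big(\frac{r_i^n}{L_i}\Big)\leq N^{2/n+\eta}.
\end{equation}

\emph{Step 2: active ideals.} Let $A_k$ be the set of $\fb\in\B_i$ with
\[
\pi_\fb(\delta_\fb)\geq\kappa/\Nm(\fb)\qquad\text{and}\qquad2^{-k}\leq\pi_\fb(\delta_\fb)<2^{1-k},
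\]
except that we put $A_k=\emptyset$ if this set has fewer than $2^kN^{-\eta}$ elements. Let $Z_i=(A_k)_k$. Only $k\leq\log_2N$ can occur, so $H(Z_i)\ll N\log N$. The probability to be bounded is at most
\begin{equation}\label{split}
\kappa\sum_{\fb\in\B_i}\frac1{\Nm(\fb)}+2\sum_k2^{-k}\,\E|A_k|+O(N^{-\eta}\log N).
\end{equation}
If $A_k\neq\emptyset$, then \eqref{largesieve} gives $2^{-k}\leq4N^{2/n-1+3\eta}\leq N^{-1/3}$. Let $k_0$ be the least integer with $2^{-k_0}\leq N^{-1/3}$. Put
\[
Y_k=(z\bmod\fb)_{\fb\in A_k},\qquad F_{k_0-1}=z\bmod\fm_{i-d},\qquad G_k=(F_{k-1},A_k),\qquad F_k=(G_k,Y_k).
\]
The chain rule gives $\iota_i\geq\sum_{k\geq k_0}I(w;Y_k\mid G_k)$.

\emph{Step 3: recovering residues from words.} Condition on a value of $G_k$ with $A=A_k\neq\emptyset$. Put $\lambda=2^{-k}$, $\mu_0=8\log N/\log\kappa$ and $M=\lceil\mu_0/(L\lambda)\rceil\leq2\mu_0/(L\lambda)$. Take $M$ copies of $w$, independent conditionally on $Y_k$.

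Let $\overline\pi_\fb=\E(\pi_\fb\mid Y_k)$. By convexity, these distributions satisfy \eqref{largesieve}. Call a class $c$ modulo $\fb\in A$ \emph{heavy} if $\overline\pi_\fb(c)\geq\lambda/\sqrt\kappa$, and let $h_\fb$ be the number of heavy classes. The class $\delta_\fb$ is heavy. As $\lambda/\sqrt\kappa\geq2/\Nm(\fb)$ and $\lambda\geq N^{-\eta}/|A|$, we obtain
\[
\sum_{\fb\in A}h_\fb\leq4\kappa\lambda^{-2}N^{2/n-1+2\eta}\leq4\kappa N^{2/n-1+4\eta}|A|^2.
\]
Let $\mathcal C_\fb$ be the set of classes $a$ modulo $\fb$ such that $a+w^{(l)}$ meets $\delta_\fb$ for at least $ML\lambda/2$ of the $M$ words. By \eqref{hit}, each word does so with probability $L\overline\pi_\fb(\delta_\fb+z-a)$. Chebyshev's inequality shows that the true class $z\bmod\fb$ is missing from $\mathcal C_\fb$ with probability at most $4/\mu_0$. If $\delta_\fb+z-a$ is not heavy, Chernoff's inequality shows that $a\in\mathcal C_\fb$ with probability at most $(2e/\sqrt\kappa)^{\mu_0/2}\leq1/N$. Hence, $\E|\mathcal C_\fb|\leq2\E h_\fb$.

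By \eqref{fano} and concavity of the logarithm, the entropy of $Y_k$ given the words is at most $|A|\log(N^{2/n-1+5\eta}|A|)$. We use \eqref{copies} and average over $G_k$ to get
\begin{equation}\label{infok}
I(w;Y_k\mid G_k)\geq\frac{L\log\kappa}{16\log N}\,2^{-k}\phi_k,
\end{equation}
where
\[
\phi_k=H(Y_k\mid G_k)-\E\big(|A_k|\log(N^{2/n-1+5\eta}|A_k|)\big).
\]
(Values of $G_k$ with a negative contribution cause no problem, since mutual information is non-negative.)

\emph{Step 4: the residues have large entropy.} Let $\fa$ be a product of $t\geq1$ distinct ideals of $\B_i$. Choose $j$ maximal with $r_j\leq c_1\Nm(\fa)^{1/n}$. Then, $j<i_1$ and $\log L_j\geq(\frac{n-1}n-3\eta)t\log N$. The points of a $j$-cluster are distinct modulo $\fa$, so $z$ lies in any given class modulo $\fa$ with probability at most $L_i/L_j$. With $t_k=\sum_{k'\leq k}\E|A_{k'}|$, it follows that
\[
H(F_k)\geq\Big(\frac{n-1}n-3\eta\Big)t_k\log N-\log L_i.
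\]
On the other hand, $H(F_{k_0-1})\leq\log\Nm(\fm_{i-d})\leq N^{1/10}$. As $|\B_i|\ll N$, counting subsets gives
\[
H(A_k)\leq O(\log N)+\E\big(|A_k|\log(O(N)/|A_k|)\big).
\]
We expand $H(F_k)$ by the chain rule. The terms $|A_k|\log|A_k|$ cancel, and we obtain
\begin{equation}\label{partial}
\sum_{k_0\leq k'\leq k}\phi_{k'}\geq\Big(\frac{n-3}n-10\eta\Big)t_k\log N-N^{1/9}\geq\frac{t_k\log N}5-N^{1/9}.
\end{equation}
Multiply by $2^{-k-1}$ and sum over $k\geq k_0$. This yields
\[
\sum_k2^{-k}\phi_k\geq\frac{\log N}5\sum_k2^{-k}\,\E|A_k|-N^{-1/5}.
\]
Together with \eqref{split} and \eqref{infok}, this proves the lemma.
\end{proof}

\subsection{Proof}

\begin{lemma}\label{covering}
Let $n\geq4$ and $\beta>0$. There is an $\varepsilon=\varepsilon(K,\beta)>0$ such that, in the setting of Section~\ref{sec_info}, the bound $\sum_\fb1/\Nm(\fb)<\varepsilon$ implies that $x$ is covered with probability at most $\beta$.
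\end{lemma}
\begin{proof}
We will choose $\kappa$ first and then $\varepsilon$. For small $\varepsilon$, the set $\B_i$ is empty unless $i$ is large. For the small indices, take $Z_i$ constant and $\iota_i=0$. Put
\[
a_i=H(C_i-z_i\mid z_i\bmod\fm_i)/L_i.
\]
The set $C_i-z_i$ is the union of $L_i/L_{i-d}$ words, and $w_i$ is a uniformly random one among them. Therefore,
\[
L_ia_i\leq H(Z_i)+\frac{L_i}{L_{i-d}}H(w_i\mid Z_i,z_i\bmod\fm_i).
\]
The word $w_i$ is determined by $z_{i-d}-z_i$ and $C_{i-d}-z_{i-d}$, so
\[
H(w_i\mid z_i\bmod\fm_{i-d})\leq n\log(2r_i)+L_{i-d}a_{i-d}.
\]
Combining these inequalities, we get
\[
\frac{\iota_i}{L_{i-d}}\leq a_{i-d}-a_i+\frac{H(Z_i)}{L_i}+\frac{n\log(2r_i)}{L_{i-d}}.
\]
The last two terms have bounded sum, as $L_i\gg N_i^{1.4}$. The numbers $a_0,\dots,a_{d-1}$ are bounded in terms of $n$. Hence, $\sum_i\iota_i/L_{i-d}\ll1$. By Lemma~\ref{information}, the point $x$ is covered with probability at most
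\[
\kappa\varepsilon+O(1/\log\kappa)+\sum_{i:N_i>1/\varepsilon}N_i^{-\eta/2}.
\]
This is less than $\beta$ for large $\kappa$ and small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conv}]
Take $\varepsilon$ for $\beta=1/(2\nu)$. Choose a finite set $\B_0\subseteq\B$ with $\sum_{\fb\notin\B_0}1/\Nm(\fb)<\varepsilon$. Let $W$ generate a principal power of $\prod_{\fb\in\B_0}\fb$, and pick $x_0$ outside $R_\fb$ for all $\fb\in\B_0$.

For finite $\B'\subseteq\B\setminus\B_0$, let $S$ be the set of $y$ such that $x_0+Wy\in R_\fb$ for some $\fb\in\B'$. As $W$ is coprime to these ideals, $S$ is a union of $\nu$ covered sets as in Lemma~\ref{covering}. It therefore contains at most half of any sufficiently large cluster. By Lemma~\ref{clusters}, its complement contains arbitrarily long nearest-neighbor walks. Their images under $y\mapsto x_0+Wy$ are $D$-walks with $D$ independent of $\B'$. Lemma~\ref{compactness} finishes the proof.
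\end{proof}

\section{Divergent sieves}\label{sec_div}

\subsection{Statement}

\begin{theorem}\label{thm_div}
No divergent bounded sieve percolates, in any number field.
\end{theorem}

Suppose that $\Gamma$ is an infinite admissible $D$-walk. Implied constants in this section may depend on $D$ and on the fixed parameter $\gamma$ below.

Each non-prime $\fb\in\B$ has a prime factor $\fp$ with $\Nm(\fp)^2\leq\Nm(\fb)$, and these factors are distinct. Such ideals contribute a convergent sum, as do the primes of degree at least two. We thus obtain a set $\mathcal P$ of primes of degree one, with distinct norms $p=\Nm(\fp)$ and $\sum1/p=\infty$, such that $\Gamma$ misses a class $\delta_\fp$ modulo each $\fp\in\mathcal P$.

\subsection{Geometric lemma}

\begin{lemma}\label{geometry}
For every $\gamma>0$, there is an $r\geq1$ such that the following holds for large $s$. Let $x_1,\dots,x_{2^r}\in\Gamma$, fix signs $\pm$, and put $T=\lceil e^{s/2n}\rceil$. Then, there are $a,v\in\OK$ with $0<\|v\|\leq2ne^s$ such that at least $T^{1-\gamma}$ of the points $a+kv$ with $0\leq k<T$ have the form
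\[
\sum_l\pm y_l\qquad\text{with }y_l\in\Gamma\text{ and }\|y_l-x_l\|\leq e^s.
\]
\end{lemma}
\begin{proof}
Follow $\Gamma$ from $x_l$ until the distance first reaches $e^s/2$. Join the points by segments and multiply by the $l$-th sign. This gives $2^r$ curves. A \emph{chord} is a difference of two points on the same curve. For a set $J$ of curves, let $V(J)$ be the largest absolute determinant of $n$ vectors, each of which is a standard basis vector or a chord of a curve in $J$. For $J\neq\emptyset$, we have $e^s/2\leq V(J)\ll e^{ns}$.

Let $J_0$ be the set of all curves. Choose a maximizing tuple for $J_k$, and remove the at most $n$ curves it uses to get $J_{k+1}$. Put $\gamma'=\gamma/(4n^2)$. If $r$ is large, there is a $k$ with $J_{k+n}\neq\emptyset$ and $V(J_{k+n})\geq e^{-\gamma's}V(J_k)$.

Use the maximizing tuple for $J_k$ as a coordinate system, and let $\Pi$ be the box $[-1,1]^n$ in these coordinates. By maximality and Cramer's rule, $\Pi$ contains the standard basis and all chords of the curves in $J_k$. In these coordinates, the tuples for $J_k,\dots,J_{k+n-1}$ have bounded entries and absolute determinant at least $e^{-\gamma's}$. Each therefore contains a vector at distance $\gg e^{-\gamma's}$ from any given proper subspace. Picking one vector from each tuple in turn, we find $u_1,\dots,u_n$ with
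\[
|\det(u_1,\dots,u_n)|\gg e^{-n\gamma's}\vol(\Pi).
\]
They are basis vectors or chords of \emph{different} curves.

Let $\alpha_i:[0,1]\to\R^n$ be the corresponding segments or arcs, with $\alpha_i(1)-\alpha_i(0)=u_i$. As in \cite{BJJ}, consider the map $(t_i)_i\mapsto\sum_i\alpha_i(t_i)$. It induces a map $\R^n/\Z^n\to\R^n/\sum_i\Z u_i$ which is homotopic to a homeomorphism, hence surjective. The image in $\R^n$ thus has measure at least $|\det(u_1,\dots,u_n)|$. It lies in a translate of $n\Pi$. Rounding to points of $\Gamma$, and taking $y_l=x_l$ for the unused curves, we get $\gg e^{-n\gamma's}\vol(\Pi)$ distinct sums $\sum\pm y_l$ in a translate of $C\Pi$, where $C\ll1$.

By Minkowski's theorem, $T^{-1}\Pi$ contains a lattice vector $v\neq0$. Each of our sums lies in $T$ progressions of length $T$ and difference $v$. Their starting points lie in a translate of $(C+1)\Pi$, which has $\ll\vol(\Pi)$ lattice points. One progression therefore contains $\gg e^{-n\gamma's}T\geq T^{1-\gamma/2}$ of the sums.
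\end{proof}

\subsection{Mixing lemma}
A \emph{move of scale $s$} is a Markov kernel on $\Gamma$ that displaces points by at most $e^s$. A \emph{label of size $u$} is a random variable with at most $e^u$ values. It may depend in any way on the move and on further randomness.

A \emph{pool} is a finite non-empty set $\A\subseteq\mathcal P$. For a random $X\in\OK$, we define the \emph{deficiencies}
\[
\Delta_\fp(X\mid\ell)=\log p-H(X\bmod\fp\mid\ell),\qquad
\Delta(X\mid\ell)=\frac1{|\A|}\sum_{\fp\in\A}\Delta_\fp(X\mid\ell).
\]
Conditioning on more information can only increase them.

\begin{lemma}\label{mixing}
Let $0<\gamma<1/100$ and let $r$ be as in Lemma~\ref{geometry}. There is a constant $C$, and for each $m\geq1$ a number $Q$ with $\log Q\ll m^r$, with the following property. For all $s\geq CQ$, there is a move of scale $s$ whose output $y$ satisfies
\[
\Delta(y\mid\ell)\leq r2^{-m}\log N+E
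\]
for every starting point, every label $\ell$ of size $s/Q$, and every pool with norms at most $N$, provided that $s\geq CQ\log N$. Here, one may take:
\begin{enumerate}
\item $E=6\gamma\log N+3ns/|\A|$.
\item $E=CN^{13\gamma}(s/|\A|)^{1/2}$, if $s\leq|\A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define signed sums of $2^q$-tuples by $\sigma(x)=x$ and $\sigma(\tau_1,\tau_2)=\sigma(\tau_1)-\sigma(\tau_2)$. For $q=r,r-1,\dots,0$, we construct moves on $2^q$-tuples that displace each entry by at most $e^s$. Their output $\tau$ will satisfy
\begin{equation}\label{tuples}
\Delta(\sigma(\tau)\mid\ell)\leq E_q:=(r-q)2^{-m}\log N+E
\end{equation}
for all labels of size $s/Q_q$. Both bounds for $E$ increase with $s$, so we may use them at smaller scales.

\emph{The case $q=r$.} Put $Q_r=2n/\gamma$. Choose $X=a+kv$ uniformly among the points from Lemma~\ref{geometry}, and output a tuple with signed sum $X$. Then, $X$ has atoms at most $T^{\gamma-1}$, and $\ell$ has at most $T^\gamma$ values. We may assume $T^\gamma\geq N^4$. The primes containing $v$ contribute at most $\log|\Nm(v)|\leq2ns$ to $\sum_\fp\Delta_\fp$, and we now omit them. For the others, $X\bmod\fp$ is a bijective function of $k\bmod p$.

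For (a), take at most $t=\lfloor\log T/\log N\rfloor$ primes. The joint residue of $X$ has atoms at most $2T^\gamma/\prod p$. Their deficiencies given $\ell$ therefore sum to at most $2\gamma\log T+\log2\leq3\gamma\log T$. Splitting the pool into at most $|\A|/t+1$ such sets gives (a).

For (b), discard the values of $\ell$ of probability less than $T^{-2\gamma}$, which have total probability at most $T^{-\gamma}$. Given any other value, $X$ has atoms at most $T^{3\gamma-1}$. Let $d_\fp$ be the total variation distance of $X\bmod\fp$ from the uniform distribution. Then, $d_\fp=\E\psi_\fp(X)$ for a function $\psi_\fp$ modulo $\fp$ with mean zero and $|\psi_\fp|\leq1$.

Put $t=\lfloor\log T/(4\log N)\rfloor$. Under independent uniform residues, the $2t$-th moment of $\sum_\fp\psi_\fp$ is $O(t|\A|)^t$. Replacing this average by the average over $0\leq k<T$ changes the moment by at most $|\A|^{2t}\cdot2N^{2t}/T\leq2$. By Jensen's inequality,
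\[
\sum_\fp d_\fp\ll T^{3\gamma/2t}\sqrt{t|\A|}\leq N^{12\gamma}\sqrt{s|\A|}.
\]
A distribution modulo $\fp$ at distance $d_\fp$ from uniform has deficiency at most $d_\fp(1+\log p)$. This gives (b).

\emph{From $q+1$ to $q$.} Write $Q'=Q_{q+1}$. A \emph{round} at scale $s$ applies the move for $2^{q+1}$-tuples to $(\tau,\tau)$, obtains $(\tau_1,\tau_2)$, and outputs $\tau_J$ for an independent uniform $J\in\{1,2\}$.

Let $\ell$ be a label of size $s/(2Q')$. Sample $\ell_j$ from its law given $(\tau,\tau_1,\tau_2)$ and $J=j$. Write $\sigma_j=\sigma(\tau_j)$ and
\[
\ell'=\big(\ell_1,\ell_2,\sigma_1-\sigma(\tau),\sigma_2-\sigma(\tau)\big).
\]
This is a label of size $3ns$. Reducing all signed sums modulo $\fp$, we have
\begin{align*}
2H(\sigma_J\mid\ell)&\geq H(\sigma_1\mid\ell_1)+H(\sigma_2\mid\ell_2)\geq H(\sigma_1,\sigma_2\mid\ell_1,\ell_2)\\
&\geq H(\sigma_1-\sigma_2\mid\ell_1,\ell_2,\tau)+H(\sigma(\tau)\mid\ell').
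\end{align*}
By \eqref{tuples} for $q+1$, it follows that
\[
\Delta(\sigma_J\mid\ell)\leq\tfrac12\big(E_{q+1}+\Delta(\sigma(\tau)\mid\ell')\big).
\]
Perform $m$ rounds, the first at scale $s/2$, dividing the scale by $6nQ'$ each time. The label $\ell'$ arising in one round is then small enough for the preceding round. We iterate the last inequality and bound the initial deficiency by $\log N$. This gives \eqref{tuples} with $Q_q=(6nQ')^m$. Finally, take $Q=Q_0$.
\end{proof}

\subsection{A random point on the walk}
Fix $\gamma=10^{-6}$. A \emph{coarse move} is a move from Lemma~\ref{mixing} for a fixed $m$ with $r2^{-m}\leq\gamma$. From now on, $Q$ denotes its constant. Let
\[
\A_j=\{\fp\in\mathcal P:2^{j-1}<p\leq2^j\},\qquad s_j=\frac{\gamma j|\A_j|}{10n}.
\]
We can discard pools, keeping $\sum_j|\A_j|2^{-j}=\infty$, so that the remaining ones satisfy:
\begin{enumerate}[label=(\roman*)]
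\item $|\A_j|\geq2^j/j^2$.
\item Any two of the numbers $s_j$ differ by a factor of at least $20nQ$.
\item Each $j$ lies in $[J_u,2J_u)$ for some $u\geq1$, where $J_u=2^{10u}J_0$ and $J_0$ is a large power of two.
\end{enumerate}
Indeed, (i) removes a convergent sum. Among the $j$ with $s_j$ in a given interval $[2^e,2^{e+1})$, the terms $|\A_j|2^{-j}\asymp s_j/(j2^j)$ decay geometrically, so we keep only the first. Restricting $e$ to a residue class then gives (ii). Restricting $\lfloor\log_2j\rfloor$ to a class modulo $10$ gives (iii).

Put $N_u=2^{J_u}$, so that $N_{u+1}=N_u^{1024}$. The pools with $j\in[J_u,2J_u)$ form \emph{stage $u$}. Writing $N=N_u$, they have norms in $(N/2,N^2]$ and satisfy $|\A_j|\geq N^{0.9}$ and $N^{0.9}\leq s_j\leq N^3$. Below, $o(1)$ refers to $J_0\to\infty$.

A \emph{fine move} in stage $u$ is a move from Lemma~\ref{mixing} with $m=\lceil2\log_2\log N\rceil$ and scale $s\in\{N^{1/10},N^{1/100}\}$. By part (b) of the lemma, it has deficiency $o(1)$ for each pool of the stage and all labels of size $sN^{-o(1)}$.

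Put $L_0=1$, $L_u=N_u^{1/4}$ for $u\geq1$, and $M_u=L_{u+1}/L_u\leq N_u^{256}$. Fix a large $U$ and start anywhere on $\Gamma$. For $u=U,U-1,\dots,0$, with $N=N_u$, do the following:
\begin{enumerate}[label=(\arabic*)]
\item Make a coarse move of scale $s_j$ for each pool of stage $u$, in decreasing order of $s_j$. Call the result $t_u$.
\item Jump uniformly to one of $M_u$ points of $\Gamma$, fixed in terms of $t_u$, that are within $\exp(N^{1/9})$ of $t_u$ and at least $\exp(2N^{1/10})$ apart. Call it $z_u$.
\item Make a fine move of scale $N^{1/10}$. Call the result $z'_u$.
\item Make a fine move of scale $N^{1/100}$.
\end{enumerate}
Let $x$ be the final point. The total displacement after stage $u$ is at most $\exp(N_u^{1/200})$.

We define random sets $W_u(z)\subseteq\Gamma$. The set $W_0(z)$ is $\{x\}$, for a run starting at $z_0=z$. For $W_{u+1}(z)$, run the process from $z_{u+1}=z$ up to $t_u$, and take the union of independent sets $W_u(\cdot)$ at all $M_u$ points of step (2). These sets are disjoint. Hence, $W_u(z)$ has exactly $L_u$ points, and a uniformly random one has the law $\pi_z$ of $x$ given $z_u=z$. For $u\geq1$, its diameter is at most $2\exp(N_u^{1/200})$.

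Call $z$ \emph{good} for a prime $\fp$ of stage $u$ if
\[
\PP(W_u(z)\text{ meets }c)\geq\frac{L_u}{100p}
\]
for all but at most $2pN_u^{-1/50}$ classes $c$ modulo $\fp$.

\begin{lemma}\label{coverage}
Every $z\in\Gamma$ is good for at least nine tenths of the primes in each pool.
\end{lemma}
\begin{proof}
Let $\A$ be a pool of stage $u$, and write $N=N_u$, $L=L_u$ and $z'=z'_u$. Condition on $z_u=z$. Let $\pi'$ be the law of $x$ given $z'$. Let $\ell$ consist of $M=\lceil N^{1/25}\rceil$ copies $o_1,\dots,o_M$ of $x-z'$, independent given $z'$. This label has size $O(N^{1/20})$. For all but $o(|\A|)$ primes $\fp$, we have:
\begin{itemize}
\item $\Delta_\fp(z'\mid\ell)\leq1/10$. This follows from step (3).
\item With probability at least $19/20$, the law $\pi'$ modulo $\fp$ is within $1/5$ of uniform in $\ell^1$. This follows from step (4), with the remaining displacement as the label, and Pinsker's inequality.
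\item With probability at least $1-N^{-1/4}$, the points of $W_u(z)$ are distinct modulo $\fp$. Indeed, only $O(L^2N^{1/200})$ primes divide one of their differences.
\end{itemize}
Fix such a prime. Let $S$ be the set of classes $c$ with $\pi_z(c)<1/(50p)$, and suppose $h=|S|/p\geq N^{-1/50}$. Let $\mathcal C$ be the set of classes $a$ such that $a+o_l\in S$ for at most $hM/5$ indices $l$. It is determined by $\ell$. By Markov's inequality, $z'\bmod\fp\in\mathcal C$ with probability at least $9/10$.

If $\pi'$ is within $1/5$ of uniform, then $|\pi'(S+c)-h|$ has average at most $h/5$ over $c$. Thus $\pi'(S+z'-a)\geq h/2$ for at least $3/5$ of the classes $a$. As $hM\to\infty$, each such $a$ lies in $\mathcal C$ with probability $o(1)$. Hence, $\E|\mathcal C|\leq p/2$. Pinsker's inequality now gives $\Delta_\fp(z'\mid\ell)\geq2(2/5)^2$, a contradiction. Therefore, $|S|<pN^{-1/50}$.

Finally, $\PP(W_u(z)\text{ meets }c)\geq L\pi_z(c)-\epsilon_c$, where $\epsilon_c$ is the contribution to $\E|W_u(z)\cap c|$ of the event that two points are congruent. As $\sum_c\epsilon_c\leq LN^{-1/4}$, we have $\epsilon_c\leq L/(100p)$ for all but $100pN^{-1/4}$ classes.
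\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm_div}]
Put $w_u=W_u(z_u)-z_u$. We select primes from the pools of stages $1,\dots,U$, taking the pools in increasing order of $s_j$. Let $\fn$ be the product of the primes selected so far. We keep selecting from $\A_j$ as long as $\log\Nm(\fn)\leq s_j/(2Q)$, and so finish this pool with $\log\Nm(\fn)\leq s_j/Q$. By (ii), this selects $\gg|\A_j|$ of its primes.

\emph{Step 1: choosing the next prime.} Let $\A_j$ belong to stage $u$, and write $N=N_u$ and $L=L_u$. Let $y$ be the output of the coarse move of scale $s_j$. By (ii), the pair $(z_u-y,\ z_u\bmod\fn)$ is a label of size $s_j/Q$. Lemma~\ref{mixing}(a) gives
\[
\Delta(z_u\mid z_u\bmod\fn)\leq6\gamma j\leq18\gamma\log N.
\]
At least half of the primes thus have deficiency at most $(\log N)/1000$. By Lemma~\ref{coverage}, at least four fifths satisfy $\PP(z_u\text{ is good})\geq1/2$. Select a prime $\fp$ with both properties. It does not divide $\fn$, because its deficiency is less than $\log p$.

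\emph{Step 2: its information.} Put $Y=z_u\bmod\fp$ and $F=z_u\bmod\fn$. Take $M=\lceil800p\log N/L\rceil$ copies of $w_u$, independent conditionally on $(Y,F)$. Let $\mathcal C$ be the set of classes $a$ such that $a+w$ avoids $\delta_\fp$ for each of the copies $w$. Since $\Gamma$ avoids $\delta_\fp$, we always have $Y\in\mathcal C$.

With probability at least $1/3$, the value of $(Y,F)$ satisfies $\PP(z_u\text{ is good}\mid Y,F)\geq1/4$. Given such a value, $W_u(z_u)$ meets all but $4pN^{-1/50}$ classes with probability at least $L/(800p)$ each. As $a+w_u$ meets $\delta_\fp$ exactly when $W_u(z_u)$ meets $\delta_\fp+Y-a$, the conditional expectation of $|\mathcal C|$ is at most $5pN^{-1/50}$. Consequently, the entropy of $Y$ given $F$ and the copies is at most
\[
\E\log|\mathcal C|\leq\log p-\frac{\log N}{150}+1.
\]
Step 1 gives $H(Y\mid F)\geq\log p-(\log N)/1000$. By \eqref{copies}, we conclude that
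\begin{equation}\label{gain}
I(w_u;Y\mid F)\geq\frac{\log N}{200M}\gg\frac Lp.
\end{equation}

\emph{Step 3: summation.} Let $\fm_u$ be the product of the primes selected up to stage $u$, and put $a_u=H(w_u\mid z_u\bmod\fm_u)/L_u$. The set $w_{u+1}$ is determined by $t_u-z_{u+1}$, by the $M_u$ jumps in step (2), and by $M_u$ sets of type $w_u$. A uniformly random one of these sets, together with its base point, has the law of $(w_u,z_u)$. Therefore,
\[
\frac{H(w_{u+1}\mid z_{u+1}\bmod\fm_u)}{L_{u+1}}\leq a_u+O\bigg(\frac{N_{u+1}^{1/10}}{L_{u+1}}+\frac{N_u^{1/9}}{L_u}\bigg).
\]
By the chain rule and \eqref{gain}, the left-hand side exceeds $a_{u+1}$ by $\gg\sum1/p$, where the sum runs over the primes selected in stage $u+1$. The error terms are summable, and $a_0$ is bounded independently of $U$. The sum of $|\A_j|2^{-j}$ over the stages $1,\dots,U$ is therefore bounded independently of $U$. This contradicts its divergence.
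\end{proof}

\section{Dynamical systems}\label{sec_dyn}

\subsection{Symmetry groups}
Let $R$ be a bounded sieve for which $\B$ consists of one power of each prime. It is non-large and cofinite in the sense of \cite{GK}. We call the sets $X-R_\fb$ the \emph{shadows} of $X$. Note that $X$ avoids $\delta+R_\fb$ if and only if $\delta\notin X-R_\fb$. Let $\Sym_0(R)$ be the group of symmetries preserving all shadows of all admissible sets.

\begin{theorem}\label{thm_sym}
\leavevmode
\begin{enumerate}
\item We have $\Sym(R)=\OK\times\Sym_0(R)$.
\item The group $\Sym_0(R)$ is non-trivial if and only if there are a finite admissible set $P$ and a point $x\notin P$ such that $P$ and $P\cup\{x\}$ have the same shadows.
\item If $R$ does not percolate, then $\Sym_0(R)$ is locally finite. This applies when $R$ is divergent or $K=\Q$.
\item If $R$ is convergent, $n\geq4$ and $\Sym_0(R)\neq1$, then $\Aut(\{0,1\}^\Z)$ embeds into $\Sym_0(R)$.
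\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $f$ be a symmetry. By \cite[Lemma~5.2 and Theorem~5.7(b)]{GK}, it is a block code with a finite family $\mathcal T$ of patterns such that:
\begin{itemize}
\item Every $x\in f(X)$ satisfies $x+T\subseteq X$ for some $T\in\mathcal T$.
\item The family $\mathcal T$ contains a singleton $\{t\}$.
\item Each set $\bigcap_{T\in\mathcal T}(-T+R_\fb)$ contains a translate of $R_\fb$.
\end{itemize}
Counting classes, this intersection equals $-t+R_\fb$. So if $X$ avoids $\delta+R_\fb$, then so does $t+f(X)$. In other words, $t+f$ can only shrink shadows. The same holds for $t'+f^{-1}$ with some $t'$.

Their composition is the translation by $t+t'$. Applying it to $\{0\}$, we see that every $R_\fb$ is invariant under $t+t'$. A non-zero integer has additive order greater than $\nu$ modulo almost all $\fb$, so $t+t'=0$. Hence, $t+f\in\Sym_0(R)$. The same argument shows that $\Sym_0(R)$ contains no non-trivial translation, and translations are central.

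(b) An element $f\neq1$ of $\Sym_0(R)$ fixes $\emptyset$, so it preserves finiteness. It moves some finite set $X$. Take $x$ in the symmetric difference of $X$ and $f(X)$, and let $P$ be the one of these sets not containing $x$.

Conversely, start with such a pair $(P,x)$. Add a distant translate $(P+y,x+y)$ and put $J=\{x,x+y\}$. For each orthant, also add to $P$ a point $p$ with $p-J$ in the interior of that orthant. Choose $y$ divisible by all ideals of $\B$ of small norm, and each $p$ congruent to an original point of $P$ modulo these ideals. Then, $P$ stays admissible, it is disjoint from $J$, and $P\cup J$ has the same shadows as $P$.

The lexicographically smallest point of $P\cup J$ lies in $P$, and we translate it to $0$. Choose $\rho$ with $\|z\|\leq\rho$ on $P\cup J$. Because of the added points, every ball of radius $4\rho$ that meets $J$ also meets $P$.

Call $c$ a \emph{cell} of $X$ if the ball of radius $4\rho$ around $c$ meets $X$ in $c+(P\cup J')$ for some $J'\subseteq J$. Suppose that this ball meets $c'+J$ for a cell $c'$. It then meets $c'+P$, so $\|c-c'\|\leq2\rho$. The two patterns coincide, and hence $c=c'$. It follows that rewriting the sets $J'$ at all cells neither destroys nor creates cells. It also preserves the shadows. Replacing every $J'$ by its complement is a non-trivial element of $\Sym_0(R)$.

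(c) Take finitely many elements of $\Sym_0(R)$ which, together with their inverses, are block codes of radius $\rho$. Given an admissible set $X$, choose translates $\delta_\fb+R_\fb$ that it avoids, and let $X^*$ be the complement of their union. The group $\Sym_0(R)$ maps subsets of $X^*$ to subsets of $X^*$. By Lemma~\ref{compactness}, the components $C$ of $X^*$ with respect to steps of size $\rho$ have uniformly bounded diameter.

Each generator $f$ satisfies $f(X)\cap C=f(X\cap C)$, and hence so does every element of the generated group. Such an element is determined by its values on finitely many sets up to translation, and each of these has finitely many possible images. The group is therefore finite. Divergent sieves do not percolate by Theorem~\ref{thm_div}. For $K=\Q$, the Chinese remainder theorem shows that admissible sets have arbitrarily long gaps on every half-line.

(d) Take $P$, $J$ and $\rho$ as in (b). The sieve $(R_\fb-P)_\fb$ is bounded and convergent. By Theorem~\ref{thm_conv}, there is an infinite $D$-walk $\Gamma$ such that $\Gamma+P$ is admissible for $R$. Put $D'=D+20\rho$. A maximal $10\rho$-separated subset of $\Gamma$ is infinite and connected by steps of size $D'$. Let $\Gamma'$ be a geodesic ray in this graph. The cells of $X_0=\Gamma'+P$ are exactly the points of $\Gamma'$.

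For any admissible set $X$, call a cell \emph{active} if at most two other cells are within distance $D'$. An active cell $c$ has two \emph{slots}, the points of $c+J$, each holding one bit. It assigns them, in lexicographic order, to the other active cells within distance $D'$. Let $\alpha$ exchange the two slots of each active cell. Let $\beta$ exchange the slots that two cells assign to each other, and fix unassigned slots. Put $\sigma=\alpha\beta$.

An automorphism $\varphi$ of $\{0,1\}^\Z$ now acts on $X$ as follows: at each slot $s$, read the bits at $\sigma^k(s)$ for $k\in\Z$, apply $\varphi$, and write the zeroth bit of the result into $s$. This rule is local, commutes with translations, and preserves cells and shadows. It defines a homomorphism $\Aut(\{0,1\}^\Z)\to\Sym_0(R)$. On $X_0$, the permutation $\sigma$ has an infinite orbit, along which we may write any sequence of bits. The homomorphism is therefore injective.
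\end{proof}

\begin{example}
Let $R_\fp=\{0,1\}+\fp^{k(\fp)}$, where $\Nm(\fp)^{k(\fp)}\geq5$ for all $\fp$. The criterion in (b) holds with $P=\{-1,1\}$ and $x=0$. For $n\geq4$, the group $\Sym_0(R)$ thus contains a non-abelian free group if $\sum_\fp\Nm(\fp)^{-k(\fp)}$ converges, and is locally finite otherwise.
\end{example}

\subsection{Open questions}\label{sec_open}
We expect Theorem~\ref{intro_main} to hold for $n=2,3$. The assumption on $n$ is needed for the positivity of the main term in \eqref{partial}: the residues have entropy rate $(n-1)/n$, while the large sieve locates them only up to rate $2/n$.

For a general Erd\H{o}s set, we also do not know whether $V_\B$ itself contains an infinite $D$-walk, rather than arbitrarily long ones. The question in \cite[Section~5.6]{GK} on factor maps between admissible shift spaces remains open.

\end{document}
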